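\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,braket}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[nameinlink,capitalize]{cleveref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\question}[1]{\par\medskip\noindent\textbf{Question.} \textit{#1}\par\medskip}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\poly}{poly}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dB}{d_{\mathrm B}}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Faster Sample-Optimal Learning of Sparse Quantum States}
\author{Claude}
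\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$-qubit states of rank $r$ that are supported on $k$ unknown computational basis states. We show how to learn such a state to infidelity $\eps$ from $O(kr/\eps)$ copies, which is optimal, in time $\tO((n+\sqrt r)\,kr/\eps)$. Time counts both elementary gates and classical operations. Sen recently obtained $\tO(k/\eps)$ copies and $\tO(nk/\eps)$ time for $r=1$, and asked for time $O(nkr/\eps)$ at higher rank, where he obtained only a polynomial bound. Our algorithm meets this target up to polylogarithmic factors for all $r\le n^2$, and is within a further factor $\sqrt r$ of it for every rank. Without sparsity, it gives sample-optimal tomography of rank-$r$ states in dimension $d$ in time $\tO(r^{3/2}d/\eps)$. It uses neither the Schur transform nor random purification. For pure states, we achieve $O(k/\eps)$ copies and $\tO(nk/\eps)$ time with nonadaptive single-copy Clifford measurements.
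\end{abstract}

\section{Introduction}
The number of copies needed to learn a quantum state is now known up to a constant factor. The time needed is much less well understood. Nearly optimal running times were found this year for pure states, first in general \cite{GGHSS26} and then for sparse states \cite{Sen26}. For mixed states, the efficient sample-optimal algorithms rely on the Schur transform, and their cost is a higher power of the number of copies. We close most of this gap. Following \cite{Sen26}, an $n$-qubit state $\rho$ is \emph{$k$-sparse} if
\begin{equation}
\rho=\Pi_S\,\rho\,\Pi_S,\qquad \Pi_S=\sum_{x\in S}\ket x\!\bra x,\qquad\text{for some }S\subseteq\{0,1\}^n\text{ with }|S|\le k .
\end{equation}
The learner knows $k$ and a bound $r\le k$ on the rank, but not $S$. Accuracy is measured by the fidelity $F(\rho,\sigma)=\|\sqrt\rho\sqrt\sigma\|_1^2$.

By \emph{time} we mean the number of one- and two-qubit gates and single-qubit measurements, plus the number of bit operations of the classical computer that controls them. Gates may act on any pair of qubits. We do not assume quantum random access memory. The notation $\tO$ hides factors polylogarithmic in $n$, $k$, $1/\eps$ and $1/\delta$, where $\eps,\delta\in(0,1/2)$. Our main result is the following.

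\begin{theorem}\label{thm:mixed}
There is an algorithm that takes $O(kr\log(1/\delta)/\eps)$ copies of an unknown $k$-sparse $n$-qubit state $\rho$ of rank at most $r$, runs in time
\[
\tO\!\left((n+\sqrt r)\,\frac{kr}{\eps}\right),
\]
and outputs a state $\widehat\rho$ such that $F(\rho,\widehat\rho)\ge1-\eps$ with probability at least $1-\delta$. The output is written as $\widehat\rho=AA^\dagger$, where $A$ has $r$ columns and is given by its at most $k$ nonzero rows.
\end{theorem}

The main theorem of \cite{Sen26} gives $\tO(k/\eps)$ copies and $\tO(nk/\eps)$ time for $r=1$. For $r>1$, that paper gives $m=\tO(kr/\eps)$ copies and $\poly(m,n)$ time, and names the running time as its main open question. \Cref{thm:mixed} extends the nearly linear running time from $r=1$ to every $r\le n^2$. It also removes all logarithms in $k$ and $1/\eps$ from the number of copies.

The algorithm of \cref{thm:mixed} acts on many copies jointly. For pure states this can be avoided.

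\begin{theorem}\label{thm:pure}
There is an algorithm that takes $O(k\log(1/\delta)/\eps)$ copies of an unknown $k$-sparse $n$-qubit pure state $\ket\psi$, runs in time $\tO(nk/\eps)$, and outputs a $k$-sparse unit vector $\ket{\widehat\psi}$ such that $|\langle\psi|\widehat\psi\rangle|^2\ge1-\eps$ with probability at least $1-\delta$. It measures one copy at a time, using Clifford circuits on $n+O(\log k)$ qubits that are all chosen in advance.
\end{theorem}

For $k\ge2$ and small $\eps$, any learner needs $\Omega(kr/\eps)$ copies, even if it is told $S$ (see \cite{Yuen23,SSW25} and \cite[Appendix A]{Sen26}). Both theorems are therefore sample optimal for constant $\delta$. If reading a copy costs $n$ operations, as in \cite{Sen26}, then time $\Omega(nkr/\eps)$ is also necessary. We note two consequences.

\paragraph{Nearly optimal time for mixed states.} When $r\le n^2$, \cref{thm:mixed} matches the time lower bound up to polylogarithmic factors. This covers states of \emph{every} rank on at most $n^2$ basis states, such as arbitrary states with at most two excitations. For larger $r$ a gap of $\sqrt r/n$ remains, and we do not know how to close it.

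\paragraph{Tomography without sparsity.} Taking $k=2^n$ gives a bound for ordinary tomography, which to our knowledge is also new.

\begin{corollary}\label{cor:dense}
A state of rank at most $r$ in dimension $d=2^n$ can be learned to infidelity $\eps$, with probability $0.99$, from $O(rd/\eps)$ copies in time $r^{3/2}(d/\eps)\operatorname{polylog}(d/\eps)$.
\end{corollary}

At full rank and constant accuracy, the whole computation takes time $\tO(d^{5/2})$. This is less than the $\Omega(d^3)$ \emph{copies} that any algorithm with single-copy measurements must consume \cite{CHLLS23}.

\subsection{Prior Work}
The closest work is that of Sen \cite{Sen26}. His pure state algorithm learns the support, hashes it with random linear maps to isolate pairs of basis states, and estimates their relative phases. His mixed state algorithm first applies the random purification channel of Tang, Wright and Zhandry \cite{TWZ25}, following Pelecanos, Spilecki, Tang and Wright \cite{PSTW25}. That channel is built from the Schur transform and dominates the running time.

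Sample-optimal tomography was developed in \cite{OW16,HHJWY17,PSW25,PSTW25}. The last of these papers uses $O((rd+\log(1/\delta))/\eps)$ copies and polynomial time. Running it on a learned support already gives $O(kr/\eps)$ copies for sparse states, so our contribution is the running time at this number of copies. Lowe and Tan \cite{LT26} describe a sample-optimal measurement without representation theory, but that description gives no gate count. Joint measurements on many copies are necessary for sample optimality at large rank \cite{CHLLS23,KLMR26,NZ26}.

For pure states without sparsity, Grewal, Gupta, He, Sen and Singhal \cite{GGHSS26} obtained nearly optimal time by merging estimates along a binary tree. Cho and Kim \cite{CK26} reached $O(2^n/\eps)$ copies with nearly linear post-processing. Their initialization performs each merge by estimating a $2\times2$ matrix with classical shadows. We use both ideas. The costs in these papers scale with $2^n$, and our proof of \cref{thm:pure} adds a hashed tree and a division of the copies that make them scale with $k$. Lee, Jiang and Sharma \cite{LJS26} study a different problem, in which the sparse basis is an unknown product basis, and obtain polynomial sample bounds with single-qubit measurements.

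Our joint measurement couples the copies weakly to auxiliary \emph{pointer} registers. This way of measuring noncommuting observables goes back to Arthurs and Kelly \cite{AK65}. Related couplings give asymptotically optimal qubit estimation \cite{GJK08} and, in the work of Sinha \cite{Sinha24}, efficient shadow tomography. The readout resembles gradient estimation \cite{Jordan05}, which was applied to tomography with state preparation unitaries in \cite{vACGN23}. Adapting the measurement to the small eigenvalues of a current estimate is a known route to fidelity guarantees \cite{CHLLS23,FO24}. Our circuits combine the parallel look-ups of Beals et al.\ \cite{Beals13} with Rosenthal's method \cite{Ros21} for applying a $D$-dimensional unitary with $\tO(\sqrt D)$ queries.

\subsection{Full-Rank States}
Most of our work goes into the case with no structure at all, namely an arbitrary state in dimension $D$. We will reduce the general problem to many instances of this case with $D=2r$. We state the guarantee in the \emph{Bures distance}, defined for positive semidefinite matrices of any trace by
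\[
\dB(A,B)^2=\Tr A+\Tr B-2\|\sqrt A\sqrt B\|_1 .
\]
Its standard properties are collected in \cref{lem:bures}. We also allow $\Tr\rho<1$. A \emph{copy} of such a $\rho$ is the state $\rho\oplus(1-\Tr\rho)\ket\bot\!\bra\bot$, where $\ket\bot$ marks a failed preparation.

\begin{theorem}\label{thm:full}
Let $\rho\succeq0$ be a $D\times D$ matrix with $\Tr\rho\le1$, and let $J\ge0$ be an integer. \Cref{alg:full} uses $O(D2^J)$ copies of $\rho$ and returns a positive definite matrix $\sigma$ with $\E\,\dB(\sigma,\rho)^2\le 9D2^{-J}$.
\end{theorem}

The proof uses only second moments of the measurement outcomes. Since the bound holds in expectation, we can add it over many instances without a union bound.

\subsection{Technical Overview}
Both algorithms start by measuring in the computational basis to find most of the support. They then arrange the observed strings in a binary tree and work upward. Each node keeps a subspace of dimension $r$ that contains most of the weight of $\rho$ on its strings. To merge two children, we learn the compression of $\rho$ to the sum of their subspaces and keep the top $r$ eigenvectors. The weight lost at different nodes adds up. The number of nodes halves at each level, so the higher levels can use geometrically fewer copies. This is why the total has no logarithmic factor.

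\paragraph{Learning Pure States.} Here each merge concerns a $2\times2$ matrix. We form the tree from the prefixes of a random linear hash, so that one Clifford circuit reveals the node of a copy and produces a classical shadow within that node. Processing a shadow takes time proportional to the size of the node. Large nodes need few shadows, and the total time is nearly linear.

\paragraph{Learning Full-Rank States.} We keep a positive definite estimate $\sigma$ with eigenvalues $s_i\ge\mu$. We prepare a superposition over Hermitian matrices $X$ in $D^2$ pointer registers, apply $e^{iX}$ to each of $N$ copies, and measure the pointers in the Fourier basis. The phase kickback is about $N\Tr(X\rho)$, so the outcome estimates every entry of $\rho$ at once. A wide superposition gives a sharp reading, but it also rotates the copies. We balance the two effects by giving the entry $X_{ij}$ a width of $(N(s_i+s_j))^{-1/2}$. We show that $N=O(D/\mu)$ copies then suffice to halve both $\mu$ and our bound on the squared Bures error.

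\paragraph{Learning Mixed States.} It remains to apply a dense matrix to every copy without paying for all of its entries each time. The entries of $X$ are at most $D^{-1/2}$, so $e^{iX}$ needs only $\tO(\sqrt D)$ look-ups into the pointer registers. The isometry that compresses a copy needs the same number of look-ups into a classical table. One look-up costs about as much as the size of the table. However, a sorting network answers one look-up from \emph{every} copy at a cost nearly linear in the number of copies plus the size of the table. The tables have $O(kr)$ entries and we use $\Theta(kr/\eps)$ copies, so the amortized cost is $\tO(\sqrt r)$ per copy.

\subsection{Open Questions}
\question{Can the factor $\sqrt r$ in \cref{thm:mixed} be removed?}
It comes from applying dense operators to the copies. The classical linear algebra has a smaller overhead, below $r^{0.4}$. Recent solutions to the unitary synthesis problem use only polylogarithmically many queries \cite{OpenAI26,BRSL26}, but we would have to pay for the oracle. The first gives no efficient construction of it, and the classical cost in the second is cubic in the dimension.

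\question{Can \cref{thm:pure} be achieved with single-qubit Pauli measurements?}
This was asked in \cite{Sen26}. Our hashing step uses CNOT gates, so we leave it open.

\question{Can the dependence on $\delta$ be made additive, as in \cite{PSTW25}, at the same running time?}

\section{The Pure State Algorithm}
We begin with pure states, where the merging argument is simplest. Write $\ket\psi=\sum_{x\in S}\alpha_x\ket x$. All logarithms are to base two, and $C$ is a large absolute constant.

For a matrix $H\in\mathbb F_2^{m\times n}$, a set $T$ of strings and a prefix $v\in\{0,1\}^j$, let $T_v$ be the set of $x\in T$ for which $Hx$ begins with $v$. Let $p_v$ be the sum of $|\alpha_x|^2$ over all $x\in S$ for which $Hx$ begins with $v$. For a vector $f$ supported on $T_v$ and a string $s\in\{0,1\}^n$, define
\[
\ket{f^s}=\sum_{x\in T_v}(-1)^{s\cdot x}f_x\,\ket{\text{last $m-j$ bits of }Hx}.
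\]

\begin{algorithm}[ht]
\caption{$k$-Sparse Pure State Tomography (one run)}\label{alg:pure}
\begin{algorithmic}[1]
\State Set $N=\lceil Ck/\eps\rceil$, $m=\lceil2\log k\rceil+6$, $u_j=|j-\log k|$ and $N_j=\lceil N(1+u_j)^4\,2^{-u_j}\rceil$.
\State Measure $N$ copies in the computational basis, and let $T$ be the set of outcomes.
\State Draw a uniformly random $H\in\mathbb F_2^{m\times n}$.
\For{$j=0,\dots,m-1$ and each of $N_j$ fresh copies}
\State Apply $\ket x\ket{0^m}\mapsto\ket x\ket{Hx}$. Measure the first register in the $X$ basis, obtaining $s$.
\State Measure the first $j$ qubits of the second register, obtaining $v$.
\State Apply a uniformly random Clifford $U$ to the other $m-j$ qubits and measure them, obtaining $b$. Store the record $(v,s,\xi)$, where $\ket\xi=U^\dagger\ket b$.
\EndFor
\State Stop if $H$ is not injective on $T$. Otherwise set $f_{Hx}=\ket x$ for each $x\in T$.
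\For{$j=m-1,\dots,0$ and each $v\in\{0,1\}^j$ with $T_v\ne\emptyset$}
\If{only one of $T_{v0},T_{v1}$ is nonempty} let $f_v$ be the vector of that child.
\Else
\State For each record $(v,s,\xi)$, let $z=(\langle f_{v0}^s|\xi\rangle,\langle f_{v1}^s|\xi\rangle)^{\mathsf T}$.
\State Set $Y_v=\frac1{N_j}\sum\big((2^{m-j}+1)zz^\dagger-I\big)$, summing over these records.
\State Set $f_v=c_0f_{v0}+c_1f_{v1}$, where $(c_0,c_1)$ is a top unit eigenvector of $Y_v$.
\EndIf
\EndFor
\State \Return the vector $f_v$ of the empty prefix.
\end{algorithmic}
\end{algorithm}

Call $v$ \emph{branching} if both $T_{v0}$ and $T_{v1}$ are nonempty. For such a node, let $W_v$ be the isometry with columns $f_{v0},f_{v1}$, and put
\[
\rho_v=W_v^\dagger\ket\psi\!\bra\psi W_v,\qquad t_v=\Tr\rho_v,\qquad \lambda_v=t_v-|\langle f_v|\psi\rangle|^2 .
\]
Thus $\lambda_v\ge0$ is the weight lost in the merge at $v$.

\begin{lemma}[Loss in one merge]\label{lem:pure-merge}
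Fix $T$, a matrix $H$ that is injective on $S$, and all records of depth greater than $j$. Then every branching node $v$ of depth $j$ satisfies
\[
\E\lambda_v\le\frac{32}{N_j}+\sqrt{\frac{32(p_v-t_v)}{N_j}} .
\]
\end{lemma}
\begin{proof}
Since $H$ is injective on $S$, the outcome $s$ is uniform and leaves the state $\sum_x(-1)^{s\cdot x}\alpha_x\ket{Hx}$. The prefix $v$ then occurs with probability $p_v$. The vectors $f_{v0}^s,f_{v1}^s$ are orthonormal, and the compression of the remaining state to their span is $\rho_v/p_v$.

For a random Clifford measurement and any Hermitian $O$, the shadow $(2^{m-j}+1)\ket\xi\!\bra\xi-I$ gives an unbiased estimate of the expectation of $O$ with variance at most $3\Tr O^2$ \cite{HKP20}. Apply this to an orthonormal basis of the four-dimensional space of Hermitian operators on the span. Conditioned on $(v,s)$, each summand of $Y_v$ has mean $\rho_v/p_v$ and expected squared Frobenius norm at most $16$. Hence $\Delta=Y_v-\rho_v$ satisfies $\E\|\Delta\|_F^2\le16p_v/N_j$.

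If $t_v=0$ then $\lambda_v=0$. Otherwise write $\rho_v=t_v\,aa^\dagger$ with $a$ a unit vector, and let $\theta$ be the angle between $a$ and the top eigenvector $c$. From $c^\dagger Y_vc\ge a^\dagger Y_va$ we get
\[
t_v\sin^2\theta\le\Tr\Delta(cc^\dagger-aa^\dagger)\le\sqrt2\,\|\Delta\|_F\sin\theta .
\]
So $\lambda_v=t_v\sin^2\theta\le\min\{t_v,\,2\|\Delta\|_F^2/t_v\}$, and therefore
\[
\E\lambda_v\le\min\Big\{t_v,\frac{32p_v}{N_jt_v}\Big\}\le\frac{32}{N_j}+\min\Big\{t_v,\frac{32(p_v-t_v)}{N_jt_v}\Big\}.
\]
The last minimum is at most the geometric mean of its two terms.
\end{proof}

\begin{proof}[Proof of \cref{thm:pure}]
Let $\Lambda$ be the infidelity of the output of one run. The losses telescope, so
\[
\Lambda=\sum_{x\notin T}|\alpha_x|^2+\sum_{v\text{ branching}}\lambda_v .
\]
The first term has expectation at most $k/N$, because $p(1-p)^N\le1/N$ for $p\in[0,1]$.

Two distinct strings have the same hash prefix of length $j$ with probability $2^{-j}$. So $H$ is injective on $S$ except with probability $1/128$, and we condition on this event while bounding $\Lambda$. The number $b_j$ of branching nodes of depth $j$ is at most $2^j$, and also at most the number of pairs in $S$ whose prefixes collide. Hence $\E b_j\le2\min\{2^j,k^22^{-j}\}=2k2^{-u_j}$, and
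\[
B_j:=\frac{32\,\E b_j}{N_j}\le\frac{64k}{N(1+u_j)^4}.
\]
The quantity $p_v-t_v$ is the weight lost below $v$, including unseen strings. Its sum over the branching nodes of one depth is thus at most $\Lambda$. By \cref{lem:pure-merge} and Cauchy--Schwarz, the expected loss at depth $j$ is at most $B_j+\sqrt{B_j\,\E\Lambda}$. Using $\sum_j(1+u_j)^{-2}<4$, we obtain
\[
\E\Lambda\le\frac{257k}{N}+32\sqrt{\frac kN\,\E\Lambda},\qquad\text{and so}\qquad\E\Lambda\le\frac{1600k}{N}.
\]
For large $C$, Markov's inequality gives $\Lambda\le\eps/40$ with probability at least $7/8$. On this event the squared Bures distance is at most $2\Lambda\le\eps/20$.

The run uses $N+\sum_jN_j=O(k/\eps)$ copies, each with $O(nm+m^2)$ gates. A random Clifford can be sampled and compiled in time $\poly(m)$, and each amplitude of $\xi$, up to a common phase, can be computed in time $\poly(m)$ \cite{DD03,AG04,KS14}. A record at node $v$ therefore takes time $\tO(n(1+|T_v|))$ to process. The prefix $v$ is distributed as that of $Hx$ for $x$ drawn from $|\alpha_x|^2$, so $\E|T_v|\le1+k2^{-j}$ without any conditioning. Since
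\[
\sum_{j<m}N_j(1+k2^{-j})=O(Nm^5),
\]
the expected time is $\tO(nk/\eps)$. This also covers sorting the records and updating the vectors. Arithmetic with $O(\log(k/\eps))$ bits adds negligible error.

We stop a run that exceeds $16$ times this time bound. A run then has Bures error at most $\sqrt\eps/4$ with probability at least $3/4$, and \cref{lem:boost} completes the proof. No measurement depends on an earlier outcome.
\end{proof}

\section{The Full-Rank Algorithm}
This section proves \cref{thm:full}. Circuits are discussed in \cref{sec:mixed}. Let $\sigma\succeq\mu I$ be a $D\times D$ matrix with $0<\mu\le1$, and work in an eigenbasis, so that $\sigma=\operatorname{diag}(s_1,\dots,s_D)$. We measure errors, and the extent to which $\sigma$ underestimates $\rho$, by
\[
\|\Delta\|_\sigma^2=\sum_{i,j}\frac{|\Delta_{ij}|^2}{s_i+s_j}\qquad\text{and}\qquad\Gamma(\sigma)=\|\sigma^{-1/2}\rho\,\sigma^{-1/2}\|_F^2 .
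\]

Let $(E_a)$ be the orthonormal basis of Hermitian matrices that consists of $\ket i\!\bra i$ and, for $i<j$, of $(\ket i\!\bra j+\ket j\!\bra i)/\sqrt2$ and $\mathrm i(\ket i\!\bra j-\ket j\!\bra i)/\sqrt2$. If $E_a$ belongs to the pair $(i,j)$, put $w_a=s_i+s_j$. For Hermitian $\Delta$ we then have $\|\Delta\|_\sigma^2=\sum_a(\Tr E_a\Delta)^2/w_a$. Given a number of copies $N$, define
\[
\Theta_a=\frac{E_a}{\sqrt{Nw_a}},\qquad X(x)=\sum_ax_a\Theta_a\quad(x\in\mathbb R^{D^2}).
\]
These operators are extended by zero on $\ket\bot$.

Let $h$ be the largest power of two with $h\le\mu/N$. A \emph{pointer} is a register with basis $\ket y$ for $y\in h\mathbb Z\cap[-2,2)$, prepared in the unit vector with amplitudes
\[
\varphi(y)=\sqrt h\cos(\pi y/2)\quad\text{for }|y|\le1,\qquad\varphi(y)=0\quad\text{otherwise}.
\]
Its \emph{momentum} is $P=(\tau-\tau^\dagger)/(2\mathrm ih)$, where $\tau$ is the cyclic shift $(\tau\varphi)(y)=\varphi(y+h)$. This Hermitian operator is diagonal in the Fourier basis.

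\begin{algorithm}[ht]
\caption{Pointer measurement}\label{alg:pointer}
\begin{algorithmic}[1]
\State \textbf{Input:} A diagonalized matrix $\sigma\succeq\mu I$ and $N\ge D/\mu$ copies of $\rho$.
\State Prepare one pointer for each of the $D^2$ indices $a$.
\State Controlled on the vector $x$ of pointer values, apply $e^{\mathrm iX(x)}$ to every copy.
\State Measure the momentum $P_a$ of every pointer.
\State \Return $Y=\sum_a\sqrt{w_a/N}\,P_a\,E_a$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Full-Rank Tomography}\label{alg:full}
\begin{algorithmic}[1]
\State \textbf{Input:} Copies of $\rho$ and a number of rounds $J$.
\State Set $\sigma_0=I$ and $\mu_j=2^{-j}$.
\For{$j=0,\dots,J-1$}
\State Run \cref{alg:pointer} with $\sigma_j$, $\mu_j$ and $33\cdot10^4D/\mu_j$ fresh copies, obtaining $Y$.
\State Let $Y_+$ be $Y$ with its negative eigenvalues replaced by zero.
\State Let $\sigma_{j+1}$ be any matrix with $\frac14\mu_jI\preceq\sigma_{j+1}-\frac14\sigma_j-\frac34Y_+\preceq\frac12\mu_jI$.
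\EndFor
\State \Return $\sigma_J$.
\end{algorithmic}
\end{algorithm}

The freedom in the choice of $\sigma_{j+1}$ will absorb rounding errors. We first bound how much the coupling disturbs a copy. Below, $\E_x$ refers to independent coordinates $x_a$ with law $\varphi^2$. They have mean zero and satisfy $|x_a|\le1$.

\begin{lemma}[Disturbance]\label{lem:disturb}
Let $N\ge D/\mu$ and $t\in[0,1]$, and put $\rho_t=e^{\mathrm itX}\rho\,e^{-\mathrm itX}$ with $X=X(x)$. Then
\[
\text{\rm(a)}\ \ \E_x\sum_a\Tr(\Theta_a^2\rho_t)\le\frac{2D}{N}\big(D+\Gamma(\sigma)\big),\qquad
\text{\rm(b)}\ \ \E_x\|\rho_t-\rho\|_\sigma^2\le\frac{7D}{N}\,\Gamma(\sigma).
\]
\end{lemma}
\begin{proof}
Write $\Gamma=\Gamma(\sigma)$, $B=\sqrt\rho\,\sigma^{-1}\sqrt\rho$ and $\kappa=\Tr B$. The matrix $B$ has the same spectrum as $\sigma^{-1/2}\rho\sigma^{-1/2}$. Hence $\|B\|_F^2=\Gamma$ and $\kappa\le\sqrt{D\Gamma}\le(D+\Gamma)/2$.

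Adding the two basis elements of each pair $i<j$ cancels the off-diagonal terms in the following sum, which leaves
\[
\sum_a\Theta_aM\Theta_a=\frac1N\sum_i\Big(\sum_j\frac{M_{jj}}{s_i+s_j}\Big)\ket i\!\bra i
\]
for every matrix $M$. Taking $M=I$ and $M=\rho$ gives
\begin{equation}\label{eq:second}
\E_xX^2\preceq\sum_a\Theta_a^2\preceq\frac DN\,\sigma^{-1},\qquad\sum_a\Theta_a\rho\,\Theta_a\preceq\frac\kappa N\,I .
\end{equation}
Let $G=(e^{\mathrm itX}-I)\sqrt\rho$, so that $\rho_t=(\sqrt\rho+G)(\sqrt\rho+G)^\dagger$. Since $|e^{\mathrm ity}-1|\le|y|$ for real $y$,
\begin{equation}\label{eq:G}
G^\dagger G\preceq\sqrt\rho\,X^2\sqrt\rho,\qquad\E_xG^\dagger G\preceq\frac DN\,B .
\end{equation}

For (a), we have $\Tr(\sigma^{-1}\rho_t)=\|\sigma^{-1/2}(\sqrt\rho+G)\|_F^2\le2\kappa+2\|G\|_F^2/\mu$. By \eqref{eq:G} and $N\mu\ge D$, its expectation is at most $4\kappa\le2(D+\Gamma)$. Now apply \eqref{eq:second}.

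For (b), put $Z=\sigma^{-1/2}\sqrt\rho\,G^\dagger$. Then
\[
\rho_t-\rho=(\sqrt\sigma Z+Z^\dagger\sqrt\sigma)+GG^\dagger .
\]
By Cauchy--Schwarz, $|\sqrt{s_i}Z_{ij}+\sqrt{s_j}\,\overline{Z_{ji}}|^2\le(s_i+s_j)(|Z_{ij}|^2+|Z_{ji}|^2)$. So the first term has squared $\sigma$-norm at most $2\|Z\|_F^2=2\Tr(B\,G^\dagger G)$, whose expectation is at most $2D\Gamma/N$.

For the second term, let $A_a=\Theta_a\sqrt\rho$ and $A=X\sqrt\rho=\sum_ax_aA_a$. Recall that $0\preceq M\preceq M'$ implies $\|M\|_F\le\|M'\|_F$. Hence
\[
\|GG^\dagger\|_\sigma^2\le\frac{\|G^\dagger G\|_F^2}{2\mu}\le\frac{\Tr(A^\dagger A)^2}{2\mu}.
\]
In the expansion of $\Tr(A^\dagger A)^2$, the coefficient $\E\,x_ax_bx_cx_d$ vanishes unless the indices are equal in pairs, and it is at most one in absolute value. The three pairings give the terms $\Tr(A_a^\dagger A_aA_b^\dagger A_b)\ge0$, $\|A_a^\dagger A_b\|_F^2$ and $\Tr(A_a^\dagger A_b)^2$. The third is bounded in absolute value by the second. Summing over $a,b$ and using \eqref{eq:second},
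\[
\E_x\Tr(A^\dagger A)^2\le\Big\|\sum_aA_a^\dagger A_a\Big\|_F^2+2\Big\|\sum_aA_aA_a^\dagger\Big\|_F^2
\le\frac{D^2\Gamma+2D\kappa^2}{N^2}\le\frac{3D^2\Gamma}{N^2}.
\]
Thus $\E_x\|GG^\dagger\|_\sigma^2\le3D\Gamma/(2N)$. The two terms together give $2(2+\frac32)D\Gamma/N=7D\Gamma/N$.
\end{proof}

\begin{lemma}[Accuracy of the pointer measurement]\label{lem:pointer}
The output of \cref{alg:pointer} satisfies
\[
\E\|Y-\rho\|_\sigma^2\le\frac{33D}{N}\big(D+\Gamma(\sigma)\big).
\]
\end{lemma}
\begin{proof}
For the analysis, purify each copy to a unit vector $\psi$. Just before the measurement, the joint state is
\[
\Psi(x)=\Phi(x)V(x),\qquad\Phi(x)=\prod_a\varphi(x_a),\qquad V(x)=\big(e^{\mathrm iX(x)}\psi\big)^{\otimes N},
\]
viewed as a vector-valued function of the pointer values. By the Born rule,
\begin{equation}\label{eq:born}
\E\|Y-\rho\|_\sigma^2=\sum_a\frac{\|u_a\|^2}{w_a},\qquad u_a=\Big(\sqrt{w_a/N}\,P_a-\Tr E_a\rho\Big)\Psi .
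\end{equation}

We first replace $P_a$ by a derivative. The function $\Psi$ vanishes unless every $|x_a|<1$, so the cyclic shifts do not wrap around. Use the subscripts $\pm$ for evaluation at $x\pm he_a$. Then $P_a\Psi=-\mathrm i\Phi\,\partial_aV+R_a$, where
\[
R_a=\frac{(\Phi_+-\Phi)V_+-(\Phi_--\Phi)V_-}{2\mathrm ih}-\mathrm i\Phi\Big(\frac{V_+-V_-}{2h}-\partial_aV\Big).
\]
The difference $\tau\varphi-\varphi$ has at most $2/h$ nonzero entries, each of size at most $\sqrt h\cdot\pi h/2$. So $\|\Phi_\pm-\Phi\|\le\pi h/\sqrt2$. Also $\|\partial_a^2V\|\le(N\|\Theta_a\|)^2\le N/(2\mu)$ everywhere. Since $V$ takes values in unit vectors and $h\le\mu/N$, Taylor's theorem gives
\[
\|R_a\|\le\frac\pi{\sqrt2}+\frac h2\cdot\frac N{2\mu}\le3 .
\]

Next, Duhamel's formula gives $-\mathrm i\,\partial_ae^{\mathrm iX}=e^{\mathrm iX}L_a$ with $L_a=\int_0^1e^{-\mathrm itX}\Theta_ae^{\mathrm itX}\,dt$. Put $\bar\rho(x)=\int_0^1\rho_t\,dt$. Then $\ell_a:=\langle\psi|L_a|\psi\rangle=\Tr\Theta_a\bar\rho$, and so $\sqrt{w_a/N}\cdot N\ell_a=\Tr E_a\bar\rho$. Writing $L_a^{(q)}$ for $L_a$ acting on copy $q$, we obtain $u_a=u_a^1+u_a^2+u_a^3$ with
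\begin{align*}
u_a^1&=\sqrt{w_a/N}\;R_a,\\
u_a^2&=\sqrt{w_a/N}\;\Phi\,(e^{\mathrm iX})^{\otimes N}\sum_{q=1}^N\big(L_a^{(q)}-\ell_a\big)\psi^{\otimes N},\\
u_a^3&=\Tr\big(E_a(\bar\rho-\rho)\big)\,\Psi .
\end{align*}
These are the noise of the pointer, the sampling noise, and the disturbance of the copies.

The first satisfies $\sum_a\|u_a^1\|^2/w_a\le9D^2/N$. In the second, the $N$ summands are orthogonal for each fixed $x$. Hence
\[
\frac{\|u_a^2\|^2}{w_a}\le\E_x\|L_a\psi\|^2\le\int_0^1\E_x\Tr(\Theta_a^2\rho_t)\,dt ,
\]
and by \cref{lem:disturb}(a) the sum over $a$ is at most $2D(D+\Gamma(\sigma))/N$. For the third, convexity and \cref{lem:disturb}(b) give
\[
\sum_a\frac{\|u_a^3\|^2}{w_a}=\E_x\|\bar\rho-\rho\|_\sigma^2\le\frac{7D\,\Gamma(\sigma)}{N}.
\]
Substituting into \eqref{eq:born} gives the bound $3(D/N)(11D+9\Gamma(\sigma))$.
\end{proof}

The next lemma is deterministic. It shows that an accurate $Y$ improves the estimate and keeps $\Gamma$ under control.

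\begin{lemma}[One update]\label{lem:update}
Let $\sigma\succeq\mu I$, let $Y=\rho+\Delta$ be Hermitian, and suppose that $\frac14\mu I\preceq\sigma'-\frac14\sigma-\frac34Y_+\preceq\frac12\mu I$. Then $\sigma'\succeq\frac12\mu I$, and
\begin{align}
\Gamma(\sigma')&\le4D+64\|\Delta\|_\sigma^2/\mu,\label{eq:upG}\\
\dB(\sigma',\rho)^2&\le\tfrac38\dB(\sigma,\rho)^2+\mu D+149\|\Delta\|_\sigma^2 .\label{eq:upB}
\end{align}
\end{lemma}
\begin{proof}
The lower bound on $\sigma'$ is immediate. We have $0\preceq\rho\preceq Y_+-\Delta\preceq\frac43\sigma'-\Delta$. Conjugate by $\sigma'^{-1/2}$ and take Frobenius norms. Since $\sigma'\succeq\sigma/4$, this gives
\[
\sqrt{\Gamma(\sigma')}\le\tfrac43\sqrt D+4\|\sigma^{-1/2}\Delta\sigma^{-1/2}\|_F .
\]
The inequality $s_is_j\ge\mu(s_i+s_j)/2$ shows that $\|\sigma^{-1/2}\Delta\sigma^{-1/2}\|_F^2\le2\|\Delta\|_\sigma^2/\mu$. Squaring proves \eqref{eq:upG}.

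For \eqref{eq:upB}, define $Z_{ij}=\sqrt{s_i}\,\Delta_{ij}/(s_i+s_j)$. Then $\Delta=\sqrt\sigma Z+Z^\dagger\sqrt\sigma$, and $z=\|Z\|_F$ satisfies $z^2=\|\Delta\|_\sigma^2/2$. Let $e=\dB(\sigma,\rho)$. By \cref{lem:bures}(i), we can write $\sqrt\sigma=M+R$ with $MM^\dagger=\rho$ and $\|R\|_F=e$. Put $\rho'=(M+Z^\dagger)(M+Z^\dagger)^\dagger$. Then $\dB(\rho',\rho)\le z$, and
\[
Y-\rho'=RZ+Z^\dagger R^\dagger-Z^\dagger Z,\qquad\text{so}\qquad\|Y-\rho'\|_1\le2ez+z^2 .
\]
If $\Pi$ projects onto the negative eigenspace of $Y$, then $\|Y_+-Y\|_1=-\Tr\Pi Y\le\Tr\Pi(\rho'-Y)\le\|Y-\rho'\|_1$. Therefore $\|Y_+-\rho'\|_1\le4ez+2z^2$. By \cref{lem:bures}(ii) and the triangle inequality,
\[
\dB(Y_+,\rho)^2\le2z^2+2(4ez+2z^2)=6z^2+8ez .
\]
Finally, $\sigma'=\frac14\sigma+\frac34(Y_++R')$ with $0\preceq R'\preceq\frac23\mu I$. By \cref{lem:bures}(ii) and (iii),
\[
\dB(\sigma',\rho)^2\le\tfrac14e^2+\tfrac34\big(2\dB(Y_+,\rho)^2+2\Tr R'\big)\le\tfrac14e^2+9z^2+12ez+\mu D .
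\]
Now use $12ez\le e^2/8+288z^2$.
\end{proof}

\begin{proof}[Proof of \cref{thm:full}]
We prove by induction that
\[
\sigma_j\succeq\mu_jI,\qquad\E\,\Gamma(\sigma_j)\le5D,\qquad\E\,\dB(\sigma_j,\rho)^2\le9\mu_jD .
\]
For $j=0$ we have $\Gamma(I)\le1$ and $\dB(I,\rho)^2\le\|I-\sqrt\rho\|_F^2\le D$. Round $j$ uses fresh copies, so we may apply \cref{lem:pointer} conditioned on $\sigma_j$. This gives $\E\|Y-\rho\|_{\sigma_j}^2\le6\cdot10^{-4}\mu_jD$. By \cref{lem:update}, $\sigma_{j+1}\succeq\mu_{j+1}I$ and
\[
\E\,\Gamma(\sigma_{j+1})\le(4+0.04)D,\qquad
\E\,\dB(\sigma_{j+1},\rho)^2\le\big(\tfrac{27}8+1+0.09\big)\mu_jD\le9\mu_{j+1}D .
\]
The number of copies doubles in each round, so the total is $O(D2^J)$.
\end{proof}

\section{The Mixed State Algorithm}\label{sec:mixed}
We now combine the full-rank algorithm with merging. For the analysis, round $r$ up to a power of two, and put $D=2r$. The rounding at most doubles the rank of the output, and we undo it at the end of the proof. Let $K$ be the least power of two with $K\ge\max\{k,D\}$, so that $K<4k$, and let $L=\log(K/r)$.

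We number the observed strings by indices from $\{0,\dots,K-1\}$. Unused indices are \emph{padding}, and we regard them as extra basis vectors on which $\rho$ vanishes. A node $v$ of level $\ell\in\{0,\dots,L\}$ is the set of $2^\ell r$ indices with a given prefix of $L-\ell$ bits. It will hold an isometry $Q_v$ with $r$ columns, supported on those indices.

\begin{algorithm}[ht]
\caption{$k$-Sparse Mixed State Tomography (one run)}\label{alg:mixed}
\begin{algorithmic}[1]
\State Measure $\lceil640k/\eps\rceil$ copies in the computational basis, and number the set $T$ of outcomes.
\State Set $J=\lceil\log(2\cdot10^5K/\eps)\rceil$. For each node $v$ of level $0$, let $Q_v$ be the identity on its indices.
\For{$\ell=1,\dots,L$}
\State For each node $v$ of level $\ell$, let $W_v=[\,Q_{v0}\ \ Q_{v1}\,]$ and $\rho_v=W_v^\dagger\rho W_v$.
\State Run \cref{alg:full} for $J-\lfloor\ell/2\rfloor$ rounds on all the $\rho_v$ at once, obtaining estimates $\sigma_v$.
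\State Let the columns of $V_v$ be $r$ top eigenvectors of $\sigma_v$, and set $Q_v=W_vV_v$.
\EndFor
\State At the root $o$, let $A=Q_o(V_o^\dagger\sigma_oV_o)^{1/2}$.
\State \Return $A$ with its padding rows deleted.
\end{algorithmic}
\end{algorithm}

All nodes of a level share the same copies. We measure each copy with the Kraus operators $W_v^\dagger$, together with a failure outcome. This is a valid measurement because the $W_v$ have orthogonal ranges. If the outcome is $v$, the copy is coupled to the pointers of $v$ and to no others. Seen from any single node $v$, each copy is then a copy of $\rho_v$, with all other outcomes playing the role of $\ket\bot$. So \cref{thm:full} applies to every node. We will not need independence between nodes.

The running time depends on the following form of the parallel look-up of \cite{Beals13}. We include its short proof.

\begin{lemma}[Batched look-ups]\label{lem:lookup}
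Suppose quantum registers hold a table of $t$ key--value pairs with distinct keys, each pair of at most $b$ bits. Write $\operatorname{val}(q)$ for the value with key $q$, or $0$ if there is none. Then $\ket q\ket z\mapsto\ket q\ket{z\oplus\operatorname{val}(q)}$ can be applied to $N$ pairs of registers with $(N+t)\,b\operatorname{polylog}(N+t)$ gates in total. The circuit uses the table only as a control and returns all ancillas to zero.
\end{lemma}
\begin{proof}
Form one record for each table entry and each query, and tag it with its original position. Sort the records by key, with table entries ahead of queries, using a sorting network of $O((N+t)\log^2(N+t))$ comparators \cite{Batcher68}. In one sweep from left to right, let each query copy the value of its left neighbor if their keys agree. Sort again by original position. This is a Boolean circuit of the stated size. Run it reversibly, add the answers to the target registers, and run it backward.
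\end{proof}

\begin{lemma}[Cost of a round]\label{lem:round}
One round of \cref{alg:full} with $N$ copies can be carried out for all nodes of a level in time $\tO((n+\sqrt r)(N+kr))$, with error any fixed inverse polynomial in $nk/\eps$.
\end{lemma}
\begin{proof}
All copies run the same sequence of look-ups in lockstep, with the label of the node included in the key. Each look-up is answered for all copies by one use of \cref{lem:lookup}. Numbers have $\tO(1)$ bits, as justified in \cref{app:precision}.

\emph{Finding the node.} One look-up writes the index of $x$ next to $\ket x$, or a special symbol if $x\notin T$. We measure whether the symbol is special and, if so, drop the copy. A second look-up, keyed by the index, erases $x$. Measuring the first $L-\ell$ bits of the index gives the node $v$. This costs $\tO(n(N+k))$.

\emph{Compressing the copy.} Let $V$ be the eigenvector matrix of the current estimate at $v$, and let $W=W_vV$. We implement the Kraus operator $W^\dagger$, which also puts the copy in the eigenbasis needed by \cref{alg:pointer}. For each node and each column of $W$, we tabulate the rotation angles and phases that prepare this column one qubit at a time \cite{GR02}. The table has $O(KD)$ entries in total. With $O(\log K)$ look-ups we can therefore apply $\ket i\ket0\mapsto\ket i\otimes W\ket i$.

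Follow this by Hadamard gates on the first register. On any input $\ket u\ket0$, the component with first register zero is now $D^{-1/2}\ket0\otimes W\ket u$. Its norm does not depend on the unit vector $u$, because $W$ is an isometry. With one extra qubit, lower this norm to $\sin(\pi/(4q+2))$, where $q=\lceil\sqrt D\rceil$. Then $q$ rounds of oblivious amplitude amplification \cite{GSLW19} give a unitary $R$ with
\[
R\ket u\ket0\ket0=\ket0\otimes W\ket u\otimes\ket0 ,
\]
as in \cite{Ros21}. We place the copy in the middle register, apply $R^\dagger$, and measure the last two registers. The all-zero outcome has Kraus operator $W^\dagger$. On any other outcome we drop the copy. This step uses $\tO(\sqrt D)$ look-ups.

\emph{Coupling to the pointers.} The pointers of the level form a table with at most $KD$ entries. An entry of $X=X(x)$ is determined by at most two pointer values and by $s_i+s_j$, and
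\[
|X_{ij}|\le\frac1{\sqrt{N(s_i+s_j)}}\le\frac1{\sqrt{N\mu}}\le\frac1{\sqrt D}.
\]
Given a system in state $\ket j$, prepare a uniform superposition over $i$ in an ancilla register. Look up $X_{ij}$, rotate a flag qubit so that its amplitude on $\ket0$ is $\sqrt D\,X_{ij}$, and undo the look-up. Then swap the two registers and apply Hadamard gates to the ancilla. The block of this unitary with all ancillas zero is $X/\sqrt D$.

From a unitary with block $X/\alpha$, where $\alpha\ge1$, Hamiltonian simulation implements $e^{\mathrm iX}$ to operator-norm error $\eta$ with $\alpha\operatorname{polylog}(\alpha/\eta)$ controlled calls to it and its inverse \cite{BCCKS15,GSLW19}. The other gates depend only on $\alpha$, $\eta$ and the register sizes, and there are $\tO(1)$ of them per call. The approximation includes the overall phase, and the pointers serve only as controls. So the same error bound holds on superpositions of $x$. This step also uses $\tO(\sqrt D)$ look-ups. The last two steps together cost $\tO(\sqrt D(N+KD))$.

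\emph{Remaining work.} Each pointer has $\tO(1)$ qubits. It is prepared with $\tO(1)$ gates by \cite{GR02}, since the partial sums of $\varphi^2$ have a closed form, and it is read with a Fourier transform. Classically, each node of level $\ell$ needs $O(1)$ diagonalizations and $O(2^\ell)$ products of $D\times D$ matrices, each taking time $\tO(D^{2.4})$ (\cref{app:precision}). There are $K/(2^\ell r)$ such nodes, so the total is $\tO(KD^{1.4})$.
\end{proof}

\begin{proof}[Proof of \cref{thm:mixed}]
Put $d_v=\dB(\sigma_v,\rho_v)$. We apply \cref{thm:full} at each level, conditioned on the earlier levels, and sum:
\[
\E\sum_vd_v^2\le\sum_{\ell=1}^L\frac{K}{2^\ell r}\cdot9D\,2^{-J+\ell/2}\le44K2^{-J}.
\]
Each $\rho_v$ has rank at most $r$. By \cref{lem:truncate}, the weight lost at $v$ is
\[
\Tr(Q_{v0}^\dagger\rho\,Q_{v0})+\Tr(Q_{v1}^\dagger\rho\,Q_{v1})-\Tr(Q_v^\dagger\rho\,Q_v)=\Tr\rho_v-\Tr(V_v^\dagger\rho_vV_v)\le4d_v^2 .
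\]
Let $\nu$ be the weight of $\rho$ on strings outside $T$. As in the pure case, $\E\nu\le\eps/640$. With $\Pi=W_oW_o^\dagger$, the losses telescope to
\[
1-\Tr\Pi\rho\le\nu+4\sum_{v\ne o}d_v^2 .
\]
By \cref{lem:bures}(iv), the left side bounds $\dB(\rho,\Pi\rho\Pi)^2$. By \cref{lem:truncate} at the root, $\dB(\Pi\rho\Pi,AA^\dagger)\le2d_o$. Deleting the padding rows does not increase the distance to $\rho$, again by \cref{lem:bures}(iv). Hence
\[
\E\,\dB(\rho,AA^\dagger)^2\le2\,\E\nu+8\,\E\sum_vd_v^2\le\frac\eps{320}+352K2^{-J}\le\frac\eps{160}.
\]
By Markov's inequality, the squared distance is at most $\eps/20$ with probability at least $7/8$. After allowing for the implementation errors, the distance is at most $\sqrt\eps/4$ with probability at least $3/4$.

Level $\ell$ uses $O(D2^{J-\lfloor\ell/2\rfloor})$ copies, so the run uses $O(D2^J)=O(kr/\eps)$ copies. It has at most $LJ=\tO(1)$ rounds. By \cref{lem:round}, its time is $\tO((n+\sqrt r)kr/\eps)$.

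If $r$ was rounded up from $r_0$, keep only the top $r_0$ eigenvectors at the root. The analysis is unchanged, because $\rho_o$ has rank at most $r_0$. Finally, \cref{lem:boost} raises the success probability to $1-\delta$ and converts the distance to fidelity.
\end{proof}

\Cref{cor:dense} is the case $k=2^n$, in which $n=\log d$.

\appendix
\begin{center}
{\LARGE\textbf{Appendix}}
\end{center}

\section{Error Analysis}
\begin{lemma}[Bures distance]\label{lem:bures}
Let $A,B\succeq0$ be matrices of the same size.
\begin{enumerate}[label=(\roman*)]
\item $\dB$ is a metric, and it is unchanged when both arguments are conjugated by the same isometry. For any $M,M'$ of the same shape, $\dB(MM^\dagger,M'M'^\dagger)\le\|M-M'\|_F$. There is a square matrix $M$ with $MM^\dagger=B$ and $\|\sqrt A-M\|_F=\dB(A,B)$.
\item $\dB(A,B)^2\le\|A-B\|_1$.
\item $\dB(A,B)^2$ is convex in $A$.
\item For a projector $\Pi$, $\dB(A,\Pi A\Pi)^2\le\Tr A-\Tr\Pi A$ and $\dB(\Pi A\Pi,\Pi B\Pi)\le\dB(A,B)$.
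\item If $\Tr A=1$ and $B\ne0$, then $F(A,B/\Tr B)\ge1-\dB(A,B)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is Uhlmann's characterization; see \cite{BJL19}. Part (ii) follows from (i) and the Powers--St{\o}rmer inequality $\|\sqrt A-\sqrt B\|_F^2\le\|A-B\|_1$ \cite{PS70}. Part (iii) holds because $\Tr(\sqrt BA\sqrt B)^{1/2}$ is concave in $A$. For (iv), apply (i) to the pairs $(\sqrt A,\Pi\sqrt A)$ and $(\Pi\sqrt A,\Pi M)$. For (v), write $t=\Tr B$ and $F=F(A,B/t)$. Then $\dB(A,B)^2=1+t-2\sqrt{tF}\ge1-F$.
\end{proof}

\begin{lemma}[Truncation]\label{lem:truncate}
Let $\rho,\sigma\succeq0$, where $\rho$ has rank at most $r$. Let $\Pi$ project onto $r$ top eigenvectors of $\sigma$. Then
\[
\dB(\Pi\sigma\Pi,\rho)\le2\dB(\sigma,\rho)\qquad\text{and}\qquad\Tr\rho-\Tr\Pi\rho\le4\dB(\sigma,\rho)^2 .
\]
\end{lemma}
\begin{proof}
Choose $M$ with $MM^\dagger=\rho$ and $\|\sqrt\sigma-M\|_F=\dB(\sigma,\rho)$. It has rank at most $r$. By the Eckart--Young theorem, $\|\sqrt\sigma-\Pi\sqrt\sigma\|_F\le\dB(\sigma,\rho)$. So $\|M-\Pi\sqrt\sigma\|_F\le2\dB(\sigma,\rho)$, which gives the first claim. Multiplying the difference on the left by $I-\Pi$ gives the second.
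\end{proof}

\begin{lemma}[Boosting]\label{lem:boost}
Suppose that one run of an algorithm outputs a matrix $A$ with $r$ columns and at most $k$ nonzero rows, and that $\dB(\rho,AA^\dagger)\le\sqrt\eps/4$ with probability at least $3/4$. Then $O(\log(1/\delta))$ runs and extra time $\tO(nk+kr^{3/2})$ give a state of fidelity at least $1-\eps$ with $\rho$, with probability at least $1-\delta$.
\end{lemma}
\begin{proof}
With probability $1-\delta/2$, more than half of the runs succeed. We compute the distance between every two outputs to within $\sqrt\eps/10$, using
\[
\dB(AA^\dagger,A'A'^\dagger)^2=\|A\|_F^2+\|A'\|_F^2-2\|A^\dagger A'\|_1 .
\]
Each distance requires matching the rows, $O(k/r)$ products of $r\times r$ matrices, and one diagonalization of size $2r$. We make the total failure probability of the diagonalizations at most $\delta/2$. Choose an output whose computed distance to more than half of the outputs is at most $0.6\sqrt\eps$. Every successful output qualifies. Any qualifying output is within $0.7\sqrt\eps$ of a successful one, and hence within $0.95\sqrt\eps$ of $\rho$. Normalize it and apply \cref{lem:bures}(v).
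\end{proof}

\section{Finite Precision}\label{app:precision}
Let $\eta=(nk/\eps)^{-c}$ for a large constant $c$. In this section, ``polynomial'' means polynomial in $nk/\eps$, with degree independent of $c$. We use two facts from numerical linear algebra.
\begin{enumerate}
\item Two $D\times D$ matrices of norm at most one can be multiplied to error $\eta$ in $D^{2.4}\operatorname{polylog}(D/\eta)$ bit operations \cite{CW90,DDH07}.
\item For a Hermitian $M$ of norm at most one, a randomized algorithm with the same cost returns a real diagonal $\Lambda$ and a matrix within $\eta$ of a unitary $V$, such that $\|M-V\Lambda V^\dagger\|\le\eta$ \cite{Shah24}.
\end{enumerate}
The output in the second fact can be checked with a few matrix products, so repetition makes its failure probability as small as we like at logarithmic cost. With cubic-time linear algebra instead, the gate count of \cref{thm:mixed} is unchanged, and the classical time gains an additive term $\tO(kr^2)$.

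All matrices in \cref{alg:mixed} have polynomially bounded norm. Indeed, $|P_a|\le1/h$ shows that $\|Y\|$ is at most a polynomial times $\|\sigma_j\|^{1/2}$, while $\|\sigma_{j+1}\|\le\|\sigma_j\|/4+\|Y\|+1$.

In each round we first diagonalize $Y$ approximately. This gives $Y_+$ up to a polynomial multiple of $\eta$, because $Y\mapsto Y_+$ is $1$-Lipschitz in the Frobenius norm. We then diagonalize our approximation to $\frac14\sigma_j+\frac34Y_++\frac38\mu_jI$, and we \emph{define} $\sigma_{j+1}=V\Lambda V^\dagger$ using the exact unitary $V$ of the second fact. For large $c$, this matrix lies in the range that \cref{alg:full} allows. We define $V_v$, $Q_v$ and $W_v$ from these exact unitaries as well. The error analysis therefore applies to them without change, and it needs no eigenvalue gaps.

The stored versions of these isometries are products of at most $L+1$ approximate factors, so their errors are polynomial multiples of $\eta$. The same is true of the tabulated state preparations. An error in the prepared columns grows by a factor of $O(\sqrt D)$ under oblivious amplitude amplification \cite{GSLW19}, and the errors of the polynomially many circuit components add. For large $c$, the implemented run is thus within total variation distance $1/8$ of the run that we analyzed. Its stored output is within $\sqrt\eps/100$ of the exact one in Frobenius norm. Since $\sqrt{1/20}+1/100<1/4$, this is the allowance used in the proof of \cref{thm:mixed}.

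\end{document}
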